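\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\longrightarrow}}

\begin{document}

\title{\sc Joint moments over the orthogonal and unitary symplectic groups
by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Assiotis, Gunes, Keating and Wei on the
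large-$N$ asymptotics of the joint moments, with real exponents, of the
characteristic polynomial and any number of its derivatives over
$\mathrm{USp}(2N)$ and $\mathrm{SO}(2N)$. The proof rests on one inequality for
the Jacobi ensemble, obtained by changing variables in its normalisation
integral. It treats the two groups together and removes the restriction
$h_0>1/2$ from the orthogonal case.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper is about the behaviour at the symmetry point of the characteristic
polynomial
\[
\varphi_{\mathbf A}(\theta)\defeq\det\big(\mathbf I-\e^{-\ii\theta}\mathbf A\big)
\]
of a Haar-distributed matrix $\mathbf A\in\mathcal G(2N)$, where $\mathcal G$
stands for $\mathrm{USp}$ or $\mathrm{SO}$. Our aim is an elementary solution of
the following problem.

\begin{problem}\label{problem}
For $h_0,\dots,h_m\in[0,\infty)$, find the leading term, as $N\to\infty$, of
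\[
\mathfrak J_N^{\mathcal G}(h_0,\dots,h_m)\defeq\int_{\mathcal G(2N)}
\prod_{k=0}^m\big|\varphi_{\mathbf A}^{(k)}(0)\big|^{h_k}\,
\mathrm d\mu_{\mathrm{Haar}}(\mathbf A).
\]
\end{problem}

Such integrals model the moments of central values and derivatives in families of
$L$-functions \cite{KatzSarnak,KS}. Keating and Snaith \cite{KS} evaluated them
when no derivative is present. Integer exponents were studied in \cite{Altug,AB},
and real exponents with the second derivative in \cite{Gunes}.

Assiotis, Gunes, Keating and Wei \cite[Theorem 1.3]{AGKW} solved
Problem~\ref{problem} for $\mathrm{USp}(2N)$, and for $\mathrm{SO}(2N)$ when
$h_0>1/2$. They predicted that this restriction is unnecessary, and removed it
for integer $h_1,\dots,h_m$ with the help of a Painlev\'e representation
\cite[Corollary 1.10]{AGKW}. More recently, Assiotis, Bothner, Keating, Simm and
Wei \cite{ABKSW} used Riemann--Hilbert analysis to reach the full range of
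exponents when only $\varphi_{\mathbf A}(0)$ and $\varphi_{\mathbf A}''(0)$ occur.

The proof in \cite{AGKW} passes to the Jacobi ensemble and then has three parts.
First, the negative power sums of the points are shown to converge, using
Aomoto's formula, an integral of the Bessel kernel and moment computations from
\cite{Forrester22}. Second, integer moments of the elementary symmetric
polynomials in the inverse points are bounded, using the determinantal structure
and estimates for the Jacobi kernel. Third, the derivatives are expanded over
partitions and the leading terms are extracted. Below we keep the passage to the
Jacobi ensemble. The first two parts are replaced by a single change of
variables, and the third by Cauchy's estimate. We do not consider the Painlev\'e
results of \cite{AGKW,ABKSW}.

\subsection{Asymptotics of the joint moments}

The limits are expressed through the following point process.

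\begin{defn}\label{def:Bessel}
For $a>-1$, let $0<\mathfrak B_a^1<\mathfrak B_a^2<\cdots$ be the points of the
Bessel process, normalised as the determinantal process on $(0,\infty)$ with
kernel
\[
\mathsf K_a(x,y)=\frac{\sqrt x\,J_{a+1}(2\sqrt x)J_a(2\sqrt y)
-\sqrt y\,J_{a+1}(2\sqrt y)J_a(2\sqrt x)}{x-y}.
\]
Set $\mathfrak e_0(a)=1$ and
\[
\mathfrak e_r(a)\defeq\sum_{i_1<\dots<i_r}
\frac1{\mathfrak B_a^{i_1}\cdots\mathfrak B_a^{i_r}},
\qquad
\mathfrak R_k(a)\defeq\sum_{0\le r\le k/2}\frac{2^{-2r}\,k!}{(k-2r)!}\,\mathfrak e_r(a).
\]
\end{defn}

In \cite{AGKW} the term $r$ of $\mathfrak R_k(a)$ is indexed by the partition of
$k$ into $r$ twos and $k-2r$ ones. Our main result is the following, with $G$ the
Barnes function.

\begin{thm}\label{thm:main}
For all $h_0,\dots,h_m\in[0,\infty)$, with $s=h_0+\dots+h_m$,
\begin{align*}
\lim_{N\to\infty}
\frac{\mathfrak J_N^{\mathrm{USp}}(h_0,\dots,h_m)}{N^{\frac{s(s+1)}2+\sum_{k}kh_k}}
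&=\frac{2^{\frac{s^2}2}G(1+s)\sqrt{\Gamma(1+s)}}{\sqrt{G(1+2s)\Gamma(1+2s)}}\,
\E\Bigg[\prod_{k=1}^m\mathfrak R_k\big(s+\tfrac12\big)^{h_k}\Bigg],\\
\lim_{N\to\infty}
\frac{\mathfrak J_N^{\mathrm{SO}}(h_0,\dots,h_m)}{N^{\frac{s(s-1)}2+\sum_{k}kh_k}}
&=\frac{2^{\frac{s^2}2}G(1+s)\sqrt{\Gamma(1+2s)}}{\sqrt{G(1+2s)\Gamma(1+s)}}\,
\E\Bigg[\prod_{k=1}^m\mathfrak R_k\big(s-\tfrac12\big)^{h_k}\Bigg],
\end{align*}
and both expectations are finite.
\end{thm}

\begin{rmk}[Normalisation]
The kernel displayed in \cite[Definition 1.2]{AGKW} is
$\frac14\mathsf K_a(x/4,y/4)$, whose points are $4\mathfrak B_a^j$. The formulae
and proofs of that paper, however, use the scaling \eqref{eq:hardedge} below and
the value $\E[\mathfrak e_1(a)]=1/a$ for $a>0$, both of which belong to
$\mathsf K_a$. So Definition~\ref{def:Bessel} is the normalisation in which their
theorem should be read. To use the displayed kernel instead, delete the factor
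$2^{-2r}$ from $\mathfrak R_k(a)$.
\end{rmk}

\subsection{Ideas behind the proof}\label{sec:ideas}

For $a,b>-1$, the Jacobi ensemble $\mu_N^{(a,b)}$ is the law of points
$0<\x_1<\dots<\x_N<1$ with density proportional to
\begin{equation}\label{eq:Jacobi}
\prod_{j=1}^Nx_j^a(1-x_j)^b\prod_{i<j}(x_i-x_j)^2 .
\end{equation}
We write $\E_N^{(a,b)}$ for the corresponding expectation. Besides Weyl's
integration formula, we quote two classical results from random matrix theory.
Both are also inputs in \cite{AGKW}.

\begin{itemize}
\item \emph{Moments without derivatives} \cite{KS}. Theorem~\ref{thm:main} holds
when $h_1=\dots=h_m=0$, in which case the expectations equal $1$. This comes from
Selberg's integral.
\item \emph{The hard-edge limit.} For $a,b>-1$ and each fixed $l$, under
$\mu_N^{(a,b)}$,
\begin{equation}\label{eq:hardedge}
(N^2\x_1,\dots,N^2\x_l)\convd(\mathfrak B_a^1,\dots,\mathfrak B_a^l)
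\qquad\text{as }N\to\infty.
\end{equation}
See \cite{KV}, and \cite{HM,LV} for the extension to
$\beta$-ensembles.\footnote{In \cite[Theorem 1.1]{KV} the result is stated for
kernels: the correlation kernel of the points $N^2\x_j$ is
$\mathsf K_a(x,y)+O((xy)^{a/2}/N)$, uniformly on bounded subsets of
$(0,\infty)^2$. By Hadamard's inequality and dominated convergence, the joint
generating functions of the numbers of points in finitely many intervals
$(0,R_i]$ then converge, which gives \eqref{eq:hardedge}.}
\end{itemize}

The limit \eqref{eq:hardedge} leaves two difficulties. One must show that the
points beyond the first few contribute little to $\sum_j(N^2\x_j)^{-1}$, and one
needs moment bounds that are uniform in $N$.

To see why a change of variables helps, substitute $x_j\mapsto(x_j+t)/(1+t)$,
with $t>0$, in the integral of \eqref{eq:Jacobi}. This map sends $(0,1)$ into
itself, and so
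\[
\E_N^{(a,b)}\Bigg[\prod_{j=1}^N\Big(1+\frac t{\x_j}\Big)^a\Bigg]\le(1+t)^{N(N+a+b)},
\]
which stays bounded when $t=N^{-2}$. We shall use the geometric mean
$x^{1-q}(x+t)^q$, with $0<q<1$, in place of $x+t$. Its Jacobian turns the exponent
$a$ into $q(a+1)$, which can be any number in $(0,a+1)$. It also pushes the points
near $0$ apart, and the resulting gain in the Vandermonde factor limits how many
such points there can be. This deals with both difficulties.

Changing variables in a partition function is a standard device for log-gases
\cite{Johansson,Shcherbina}, and the shift above is the familiar way of relating
hard-edge gap probabilities to moments of characteristic polynomials
\cite{Forrester94,ForresterBook}. We have not seen Proposition~\ref{prop:key}
stated before. The plan of changing the measure and then proving convergence in
law and uniform integrability follows \cite{AKW,Gunes,AGKW}. Viewing the rescaled
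polynomial as a random entire function is an idea from \cite{CNN}, developed in
\cite{Assiotis,NN} and applied to moment problems in \cite{AN}. In particular, Li
and Valk\'o \cite{LV} proved by operator methods that the normalised polynomials
considered here converge in law. We do not use that theorem.

\section{Convergence of the inverse points of the Jacobi ensemble}

\subsection{A change of variables}

\begin{prop}\label{prop:key}
Let $a,b>-1$ and $0<p<a+1$. There are $c,C>0$, depending only on $a$ and $p$,
such that for all $N\ge1$ and $t>0$,
\begin{equation}\label{eq:key}
\E_N^{(a,b)}\Bigg[\e^{c\mathsf Y^2}\prod_{j=1}^N\Big(1+\frac t{\x_j}\Big)^p\Bigg]
\le C(1+t)^{N(N+a+b+1)},
\quad\text{where }\mathsf Y\defeq\sum_{j=1}^N\frac t{\x_j+t}.
\end{equation}
\end{prop}

\begin{proof}
Put $q=p/(a+1)\in(0,1)$ and $\kappa=q(1-q)/2$, and define
\[
T(x)=x^{1-q}(x+t)^q,\qquad D(x,x')=\frac{T(x)-T(x')}{x-x'},\qquad y(x)=\frac t{x+t}.
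\]
Differentiation gives, for $x>0$,
\[
T'(x)=\Big(1+\frac tx\Big)^q\big(1-qy(x)\big),\qquad
T''(x)=-\frac{2\kappa t^2}{x^{1+q}(x+t)^{2-q}}\le-\frac{2\kappa t^2}{(x+t)^3}.
\]
Let $L=T(1)=(1+t)^q$. Then $T/L$ is an increasing diffeomorphism of $(0,1)$, and
substituting $x_j\mapsto T(x_j)/L$ in the integral of \eqref{eq:Jacobi} yields
\begin{equation}\label{eq:identity}
\E_N^{(a,b)}\Bigg[\prod_{j=1}^N\bigg\{\Big(\frac{T(\x_j)}{\x_j}\Big)^{a}T'(\x_j)\,
D(\x_j,1)^b\bigg\}\prod_{i\ne j}D(\x_i,\x_j)\Bigg]=L^{N(N+a+b)}.
\end{equation}
We bound the factors from below, using Bernoulli's inequality
$1+r\eta\ge(1+r)^\eta$ for $r>-1$ and $0\le\eta\le1$. First,
\begin{equation}\label{eq:one}
\Big(\frac{T(x)}x\Big)^aT'(x)=\Big(1+\frac tx\Big)^p\big(1-qy(x)\big)
\ge\Big(1+\frac tx\Big)^p(1-q)^{y(x)}.
\end{equation}
Second, since $T'(\infty)=1$, integrating the bound on $T''$ gives
$T'(x)\ge1+\kappa t^2/(x+t)^2$. Averaging this between $x$ and $x'$, we get
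\begin{equation}\label{eq:two}
D(x,x')\ge1+\kappa\,y(x)y(x')\ge(1+\kappa)^{y(x)y(x')}.
\end{equation}
Third, for $0<x<1$ we have $1\le D(x,1)\le D(0,1)=L$, by \eqref{eq:two} and the
concavity of $T$. As $b>-1$, this gives
\begin{equation}\label{eq:three}
D(x,1)^b\ge L^{-1}.
\end{equation}
Insert \eqref{eq:one}--\eqref{eq:three} into \eqref{eq:identity}. Since
$\sum_jy(\x_j)=\mathsf Y$ and $0<y<1$, we have
$\sum_{i\ne j}y(\x_i)y(\x_j)\ge\mathsf Y^2-\mathsf Y$, and therefore
\[
\E_N^{(a,b)}\Bigg[(1-q)^{\mathsf Y}(1+\kappa)^{\mathsf Y^2-\mathsf Y}
\prod_{j=1}^N\Big(1+\frac t{\x_j}\Big)^p\Bigg]
\le L^{N(N+a+b+1)}\le(1+t)^{N(N+a+b+1)}.
\]
Take $c=\frac12\log(1+\kappa)$. Then $(1-q)^Y(1+\kappa)^{Y^2-Y}\e^{-cY^2}$ is the
exponential of a quadratic in $Y$ with positive leading coefficient. It is thus
bounded below by a constant $1/C>0$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Application to the hard edge}

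Fix $a,b>-1$, let $(\x_1,\dots,\x_N)$ have law $\mu_N^{(a,b)}$, and consider the
non-increasing sequences
\[
\vv_N=(\vv_{N,j})_{j\ge1}\defeq
\Big(\frac1{N^2\x_1},\dots,\frac1{N^2\x_N},0,0,\dots\Big),
\qquad
\vv=(\vv_{\infty,j})_{j\ge1}\defeq\Big(\frac1{\mathfrak B_a^j}\Big)_{j\ge1}.
\]
We write $\|\cdot\|$ for the $\ell^1$ norm. Each of the two factors in
\eqref{eq:key} gives one part of the next result.

\begin{prop}\label{prop:edge}
\textup{(i)} For $0<p<a+1$ we have
$\sup_N\E\big[\prod_j(1+\vv_{N,j})^p\big]<\infty$.

\noindent\textup{(ii)} Almost surely $\|\vv\|<\infty$, and the sequences can be
realised on one probability space so that $\|\vv_N-\vv\|\to0$ in probability.
\end{prop}

\begin{proof}
Let $0<\varepsilon\le1$ and take $t=1/(\varepsilon N^2)$ in \eqref{eq:key}. The
right-hand side is then at most $C\e^{(a+b+3)/\varepsilon}$. Choosing
$\varepsilon=1$ and dropping the factor $\e^{c\mathsf Y^2}$ proves (i).

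For (ii), fix any admissible $p$ and drop the product instead. Jensen's inequality
gives $c(\E\mathsf Y)^2\le\log C+(a+b+3)/\varepsilon$. Here
$\mathsf Y=\sum_j\vv_{N,j}/(\vv_{N,j}+\varepsilon)$, and
$\min(v,\varepsilon)\le2\varepsilon v/(v+\varepsilon)$ for $v\ge0$. Hence
\begin{equation}\label{eq:tail}
\E\Big[\sum_j\min(\vv_{N,j},\varepsilon)\Big]\le2\varepsilon\,\E\mathsf Y
\le C'\sqrt\varepsilon,
\end{equation}
with $C'$ independent of $N$ and $\varepsilon$.

By \eqref{eq:hardedge} and Skorokhod's theorem in $\mathbb R^{\mathbb N}$, we may
assume that almost surely $\vv_{N,j}\to\vv_{\infty,j}$ for every $j$. By Fatou's
lemma \eqref{eq:tail} also holds for $\vv$, so $\|\vv\|<\infty$ almost surely.
Writing $v=(v-\varepsilon)_++\min(v,\varepsilon)$, we obtain
\[
\|\vv_N-\vv\|\le
\sum_j\big|(\vv_{N,j}-\varepsilon)_+-(\vv_{\infty,j}-\varepsilon)_+\big|
+\sum_j\min(\vv_{N,j},\varepsilon)+\sum_j\min(\vv_{\infty,j},\varepsilon).
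\]
The first sum tends to $0$ almost surely. Indeed, there is a random $J$ with
$\vv_{\infty,J}<\varepsilon$; for large $N$ also $\vv_{N,J}<\varepsilon$, and then
all terms with $j\ge J$ vanish by monotonicity. Consequently
\[
\limsup_{N\to\infty}\E\big[\min(1,\|\vv_N-\vv\|)\big]\le2C'\sqrt\varepsilon,
\]
and we let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b=\frac12$ for $\mathrm{USp}$ and $b=-\frac12$ for $\mathrm{SO}$, and put
$a=s+b$. Write the eigenvalues of $\mathbf A$ as $\e^{\pm\ii\theta_j}$ with
$0<\theta_1<\dots<\theta_N<\pi$. By Weyl's formula \cite{ForresterBook}, the angles
have density proportional to
\[
\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_{j=1}^N(\sin\theta_j)^{2b+1},
\]
so the points $\x_j=\sin^2(\theta_j/2)$ have law $\mu_N^{(b,b)}$. Moreover,
\[
\varphi_{\mathbf A}(\theta)
=\prod_{j=1}^N\big(1-2\e^{-\ii\theta}\cos\theta_j+\e^{-2\ii\theta}\big)
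=4^N\e^{-\ii N\theta}\prod_{j=1}^N\Big(\x_j-\sin^2\frac\theta2\Big).
\]
In particular $\varphi_{\mathbf A}(0)=4^N\prod_j\x_j$, and
\[
\mathsf F_N(z)\defeq\frac{\varphi_{\mathbf A}(\ii z/N)}{\varphi_{\mathbf A}(0)}
=\e^z\prod_j\big(1+w_N(z)\vv_{N,j}\big),
\qquad w_N(z)\defeq N^2\sinh^2\frac z{2N}.
\]
We have $|\varphi_{\mathbf A}^{(k)}(0)|=N^k\varphi_{\mathbf A}(0)\,|\mathsf F_N^{(k)}(0)|$,
and weighting by $\varphi_{\mathbf A}(0)^s$ turns $\mu_N^{(b,b)}$ into a multiple of
$\mu_N^{(a,b)}$. Therefore
\begin{equation}\label{eq:ratio}
\frac{\mathfrak J_N^{\mathcal G}(h_0,\dots,h_m)}
{N^{\sum_kkh_k}\,\mathfrak J_N^{\mathcal G}(s,0,\dots,0)}
=\E_N^{(a,b)}[\mathsf X_N],
\qquad\mathsf X_N\defeq\prod_{k=1}^m\big|\mathsf F_N^{(k)}(0)\big|^{h_k}.
\end{equation}
From now on the points have law $\mu_N^{(a,b)}$ and are coupled as in
Proposition~\ref{prop:edge}(ii).

We first identify the limit of $\mathsf X_N$. Since $\|\vv\|<\infty$, the function
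\[
\mathsf F(z)\defeq\e^z\prod_j\Big(1+\frac{z^2}4\vv_{\infty,j}\Big)
=\e^z\sum_{r\ge0}2^{-2r}\mathfrak e_r(a)z^{2r}
\]
is entire, and $\mathsf F^{(k)}(0)=\mathfrak R_k(a)$. On the disc $|z|\le1$ we have
$w_N(z)\to z^2/4$ uniformly and $|w_N(z)|\le\sinh^2\frac12<1$. For complex
sequences $\alpha,\beta\in\ell^1$, telescoping gives
\[
\Big|\prod_j(1+\alpha_j)-\prod_j(1+\beta_j)\Big|
\le\|\alpha-\beta\|\,\e^{\|\alpha\|+\|\beta\|}.
\]
Hence $\sup_{|z|\le1}|\mathsf F_N(z)-\mathsf F(z)|\to0$ in probability. By Cauchy's
estimate the derivatives at $0$ converge as well, so
\[
\mathsf X_N\longrightarrow\mathsf X\defeq\prod_{k=1}^m\mathfrak R_k(a)^{h_k}
\qquad\text{in probability.}
\]

Cauchy's estimate on the same disc also gives
$|\mathsf F_N^{(k)}(0)|\le k!\,\e\prod_j(1+\vv_{N,j})$. Thus
\[
\mathsf X_N\le\prod_{k=1}^m(k!\,\e)^{h_k}\cdot\prod_j(1+\vv_{N,j})^{s-h_0}.
\]
Since $s-h_0\le s<a+1$, Proposition~\ref{prop:edge}(i) shows that
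$(\mathsf X_N)_{N\ge1}$ is bounded in $\mathrm L^\gamma$ for some $\gamma>1$. It is
therefore uniformly integrable, and $\E[\mathsf X_N]\to\E[\mathsf X]<\infty$.
Inserting into \eqref{eq:ratio} the Keating--Snaith asymptotics of
$\mathfrak J_N^{\mathcal G}(s,0,\dots,0)$, quoted in Section~\ref{sec:ideas},
completes the proof.
\end{proof}

\begin{rmk}
The function $\e^{-z}\mathsf F_N(z)$ has non-negative Taylor coefficients and
constant term $1$, so $\mathsf F_N^{(k)}(0)\ge1$. The same argument therefore shows
that
\[
\E_N^{(a,b)}\Bigg[\prod_{k=1}^m\mathsf F_N^{(k)}(0)^{h_k}\Bigg]
\longrightarrow\E\Bigg[\prod_{k=1}^m\mathfrak R_k(a)^{h_k}\Bigg]
\]
for all $a,b>-1$ and all complex $h_1,\dots,h_m$ with
$\sum_k(\operatorname{Re}h_k)_+<a+1$. When only $h_2$ is non-zero, this is the
range of convergence obtained in \cite{ABKSW}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Altug}
S.~A. Altu\u{g}, S.~Bettin, I.~Petrow, Rishikesh and I.~Whitehead.
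A recursion formula for moments of derivatives of random matrix polynomials.
\emph{Q. J. Math.}, 65:1111--1125, 2014.

\bibitem{AB}
J.~C. Andrade and C.~G. Best.
Joint moments of derivatives of characteristic polynomials of random symplectic
and orthogonal matrices. \emph{J. Phys. A}, 57:205205, 2024.

\bibitem{Assiotis}
T.~Assiotis.
Random entire functions from random polynomials with real zeros.
\emph{Adv. Math.}, 410:108701, 2022.

\bibitem{ABKSW}
T.~Assiotis, T.~Bothner, J.~P. Keating, N.~Simm and F.~Wei.
Painlev\'e representations for joint moments of characteristic polynomials from
the orthogonal and unitary symplectic groups. arXiv:2610.29947, 2026.

\bibitem{AGKW}
T.~Assiotis, M.~A. Gunes, J.~P. Keating and F.~Wei.
Joint moments of characteristic polynomials from the orthogonal and unitary
symplectic groups. \emph{Proc. Lond. Math. Soc.}, 132:e70136, 2026.
References in the text are to the preprint arXiv:2508.09910.

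\bibitem{AKW}
T.~Assiotis, J.~P. Keating and J.~Warren.
On the joint moments of the characteristic polynomials of random unitary matrices.
\emph{Int. Math. Res. Not.}, 2022(18):14564--14603, 2022.

\bibitem{AN}
T.~Assiotis and J.~Najnudel.
Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations
and stochastic zeta. arXiv:2602.08739, 2026.

\bibitem{CNN}
R.~Chhaibi, J.~Najnudel and A.~Nikeghbali.
The circular unitary ensemble and the Riemann zeta function: the microscopic
landscape and a new approach to ratios. \emph{Invent. Math.}, 207:23--113, 2017.

\bibitem{Forrester94}
P.~J. Forrester.
Exact results and universal asymptotics in the Laguerre random matrix ensemble.
\emph{J. Math. Phys.}, 35:2539--2551, 1994.

\bibitem{ForresterBook}
P.~J. Forrester.
\emph{Log-gases and random matrices}. Princeton University Press, 2010.

\bibitem{Forrester22}
P.~J. Forrester.
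Joint moments of a characteristic polynomial and its derivative for the circular
$\beta$-ensemble. \emph{Probab. Math. Phys.}, 3:145--170, 2022.

\bibitem{Gunes}
M.~A. Gunes.
Characteristic polynomials of orthogonal and symplectic random matrices, Jacobi
ensembles \& $L$-functions. \emph{Random Matrices Theory Appl.}, 13:2450006, 2024.

\bibitem{HM}
D.~Holcomb and G.~R. Moreno Flores.
Edge scaling of the $\beta$-Jacobi ensemble.
\emph{J. Stat. Phys.}, 149:1136--1160, 2012.

\bibitem{Johansson}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.}, 91:151--204, 1998.

\bibitem{KatzSarnak}
N.~M. Katz and P.~Sarnak.
\emph{Random matrices, Frobenius eigenvalues, and monodromy}.
American Mathematical Society, 1999.

\bibitem{KS}
J.~P. Keating and N.~C. Snaith.
Random matrix theory and $L$-functions at $s=1/2$.
\emph{Comm. Math. Phys.}, 214:91--110, 2000.

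\bibitem{KV}
A.~B.~J. Kuijlaars and M.~Vanlessen.
Universality for eigenvalue correlations from the modified Jacobi unitary
ensemble. \emph{Int. Math. Res. Not.}, 2002(30):1575--1600, 2002.

\bibitem{LV}
Y.~Li and B.~Valk\'o.
Operator level limit of the circular Jacobi $\beta$-ensemble.
\emph{Random Matrices Theory Appl.}, 11:2250043, 2022.

\bibitem{NN}
J.~Najnudel and A.~Nikeghbali.
Convergence of random holomorphic functions with real zeros and extensions of the
stochastic zeta function. arXiv:2202.04284, 2022.

\bibitem{Shcherbina}
M.~Shcherbina.
Change of variables as a method to study general $\beta$-models: bulk
universality. \emph{J. Math. Phys.}, 55:043504, 2014.

\end{thebibliography}

\end{document}
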